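\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\Pz}{\mathbb{P}_{z}}
\newcommand{\OW}{\mathrm{OW}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\op}{o_p(N^{-1/2})}
\newcommand{\Op}{O_p(N^{-1/2})}
\renewcommand{\abstractname}{Summary}

\title{Efficiency of propensity score weighting in randomized clinical trials: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighting by a fitted propensity score adjusts a randomized trial for baseline covariates without a model for the outcome. A theorem of Zeng, Li, Wang and Li states that overlap weighting (OW), like every smooth balancing weight, (a) belongs to the standard class of asymptotically linear estimators, (b) never loses precision when the propensity model is enlarged, and (c) under a logistic model is equivalent to the analysis of covariance (ANCOVA) with interactions. We show that parts (b) and (c) are false in the stated generality, and give a short, self-contained proof of the exact result. One three-step expansion treats all weights and all regular propensity models together, and the variance comparisons follow from Pythagoras' theorem. Part (a) always holds. Parts (b) and (c) hold for all outcome distributions if and only if the tilting function has zero derivative at the randomization probability. For OW this means equal allocation; in general OW is equivalent to ANCOVA \emph{without} interactions. Reweighting the logistic fit restores all three parts at every allocation ratio and keeps exact covariate balance.
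\end{abstract}

\section{Introduction}

Randomization makes the arms of a trial comparable on average, but any one allocation leaves some imbalance in the baseline covariates. When those covariates predict the outcome, correcting the imbalance gives a more precise estimate of the treatment effect.

The correction can be made through the outcome or through the assignment. The first approach leads to ANCOVA I, which regresses the outcome on treatment and covariates, and to ANCOVA II, which adds their interactions \cite{yang,tsiatis}. Under unequal allocation ANCOVA I can be less precise than the unadjusted estimator \cite{freedman}, whereas ANCOVA II asymptotically cannot \cite{lin}. The second approach fits a propensity score and weights by it. Shen et al.\ \cite{shen} and Williamson et al.\ \cite{williamson} showed that inverse probability weighting (IPW) is as efficient as ANCOVA II. Zeng et al.\ \cite[Propositions 1 and 2]{zeng} extended this claim to overlap weights and to the whole family of balancing weights \cite{lmz}, in the three parts listed in the Summary. The equivalence of OW and IPW is repeated in a recent review \cite{lu}.

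Such estimators are usually analyzed by stacking the estimating equations for the two means and the propensity parameters, and then reducing a block sandwich matrix \cite{lunceford,williamson}. Behind this calculation is the known principle that estimating a nuisance parameter by maximum likelihood acts as a projection \cite{pierce,rmn,henmi}. Zhang et al.\ \cite{zhang} recently took a more direct route, close to ours, by linearizing the weights within each arm. They treat calibration weights and, for bounded covariates, IPW. Irish et al.\ \cite{irish} treat stable balancing weights by the functional delta method.

Work on observational studies gives reason to doubt the extension beyond IPW. When the target population depends on the propensity score, the derivative of the tilting function enters the efficiency bound \cite{crump}. Additional covariates can then increase the variance, as Kitagawa and Muris \cite{kitagawa} found for the effect on the treated and Okubo \cite{okubo} for overlap and other propensity-dependent weights. This mechanism is therefore known, although we have not seen its conflict with the theorem of \cite{zeng} pointed out.

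In this paper we prove that theorem in every case in which it is true, and show that the remaining cases are false. A proof of the statement exactly as printed is thus impossible. Our argument uses one derivative of the weights at one point. It needs no stacked equations, sandwich formula or partitioned inverse, no bounds on the covariates or weights, and no separate treatment of OW. Section~\ref{sec:setup} gives the setting, Section~\ref{sec:eff} the results, and Section~\ref{sec:counter} a counterexample that can be checked independently of them. The proofs are in the Appendix and quote none of the results above.

\section{Weighting with a fitted propensity score}\label{sec:setup}

\subsection{The Trial and the Weights}

Let $(X_i,Y_i(0),Y_i(1))$, $i=1,\dots,N$, be independent and identically distributed, with $E\{Y(z)^2\}<\infty$. The treatment indicators $Z_i$ are independent Bernoulli$(r)$ variables, $0<r<1$, independent of these data. Fixed arm sizes are covered in Appendix~\ref{app:fixed}. We observe $Y_i=Y_i(Z_i)$, and the estimand is $\tau=\mu_1-\mu_0$, where $\mu_z=E\{Y(z)\}$. Arm $z$ has $N_z$ patients and sample means $\bar Y_z$ and $\bar X_z$. We write $\PN$ for the average over all patients and $\|f\|^2=E(f^2)$.

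Given fitted scores $\hat e_i$ and a tilting function $h$, the balancing weights are $w_1(e)=h(e)/e$ and $w_0(e)=h(e)/(1-e)$. The estimator is
\[
\hat\tau^h=\hat\mu_1-\hat\mu_0,\qquad
\hat\mu_z=\frac{\sum_{i:Z_i=z}w_z(\hat e_i)Y_i}{\sum_{i:Z_i=z}w_z(\hat e_i)}.
\]
We assume only that $h(r)>0$ and that $h$ is differentiable at $r$, and we put
\[
s=r(1-r),\qquad c=s\,h'(r)/h(r).
\]
IPW has $h=1$ and $c=0$. OW has $h(e)=e(1-e)$ and $c=1-2r$.

\subsection{The Working Model}

The scores are $\hat e_i=e(X_i;\hat\theta)$, from a parametric model with values in $(0,1)$. Zeng et al.\ place their regularity conditions in a web appendix, which we have not examined. We use the following form of the classical conditions for maximum likelihood.
\begin{itemize}
\item[(R1)] There is a $\theta^*$ with $e(x;\theta^*)=r$ for all $x$. On a ball around $\theta^*$, the functions $\log e(x;\theta)$ and $\log\{1-e(x;\theta)\}$ are twice continuously differentiable in $\theta$, with Hessians bounded in operator norm by $M(x)$, where $E\{M(X)\}<\infty$.
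\item[(R2)] For $D=\nabla_\theta\logit e(X;\theta^*)$, the matrix $\Sigma=E(DD^T)$ is finite and nonsingular.
\item[(R3)] $\hat\theta$ is consistent for $\theta^*$ and solves the likelihood equations with probability tending to one.
\end{itemize}
The \emph{logistic model} is $\logit e(X;\theta)=\theta^T\tilde X$, with $\tilde X=(1,X^T)^T$ and $\Var(X)$ finite and nonsingular. It satisfies (R1)--(R3) with $D=\tilde X$ (Appendix~\ref{app:logistic}).

The model enters our results only through the least-squares projection
\[
\Pi f=D^T\Sigma^{-1}E(Df).
\]
Model 1 is \emph{nested} in model 2 if $e(X^1;\theta_1)=e(X^2;\iota(\theta_1))$ for a differentiable map $\iota$ with $\iota(\theta_1^*)=\theta_2^*$, as when additional coefficients are set to zero. By the chain rule, the components of $D_1$ are then linear combinations of those of $D_2$. Hence $Q=\Pi_2-\Pi_1$ is also an orthogonal projection.

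\section{Efficiency Results}\label{sec:eff}

\subsection{The Class of Estimators}

The class $\mathcal I$ of Tsiatis et al.\ \cite{tsiatis} consists of the estimators
\[
\PN\left[\frac{ZY}{r}-\frac{(1-Z)Y}{1-r}-T\{rg_0(X)+(1-r)g_1(X)\}\right]+\op,
\qquad T=\frac{Z-r}{s},
\]
with $g_0,g_1$ square integrable. It has a simpler description in terms of
\[
\tilde Y(z)=Y(z)-\mu_z,\qquad \Delta=\tilde Y(1)-\tilde Y(0),\qquad U=(1-r)\tilde Y(1)+r\tilde Y(0).
\]
The cross-weighted outcome $U$ is a device also used by Wu and Gagnon-Bartsch \cite{wu}. Checking $Z=1$ and $Z=0$ gives
\begin{equation}\label{eq:identity}
\frac{Z\tilde Y(1)}{r}-\frac{(1-Z)\tilde Y(0)}{1-r}=\Delta+TU,
\end{equation}
and the same identity holds without centering. So $\hat\tau$ belongs to $\mathcal I$ exactly when
\begin{equation}\label{eq:class}
\hat\tau-\tau=\PN\{\Delta+T(U-g)\}+\op
\end{equation}
for some square-integrable $g=g(X)$, the correspondence being $g=r(g_0-\mu_0)+(1-r)(g_1-\mu_1)$. We call $g$ the \emph{adjustment} of $\hat\tau$. By \eqref{eq:identity} and $N_1/N\to r$, the unadjusted estimator $\bar Y_1-\bar Y_0$ has adjustment $0$.

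The variable $T$ is independent of $(\Delta,U,g)$, with mean $0$ and variance $1/s$. Hence $\sqrt N(\hat\tau-\tau)$ is asymptotically normal with variance
\begin{equation}\label{eq:V}
V=\|\Delta\|^2+\|U-g\|^2/s.
\end{equation}
Two members of $\mathcal I$ are asymptotically equivalent, meaning that they differ by $\op$, if and only if their adjustments agree almost surely. A member is semiparametric efficient, meaning that it attains the least variance in $\mathcal I$, if and only if $g=E(U\mid X)$.

\subsection{Overlap Weights and General Balancing Weights}

For the logistic model, let $\beta_z=\Var(X)^{-1}\Cov\{X,Y(z)\}$ be the population slope in arm $z$. In ANCOVA II the covariates are centered at their sample mean, as usual. The parts below correspond to those of \cite{zeng}.

\begin{proposition}[Exact efficiency of overlap weighting]\label{prop:ow}
Assume (R1)--(R3) for each model considered.
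\begin{itemize}
\item[(a)] $\hat\tau^{\OW}$ belongs to $\mathcal I$, with adjustment $\Pi\{r\tilde Y(1)+(1-r)\tilde Y(0)\}$.
\item[(b)] For nested models, the asymptotic variances satisfy $V_2\le V_1$ if and only if $\|QU\|\ge|1-2r|\,\|Q\Delta\|$. This always holds when $r=1/2$.
\item[(c)] Under the logistic model, $\hat\tau^{\OW}$ is asymptotically equivalent to ANCOVA I. It is equivalent to ANCOVA II if and only if $r=1/2$ or $\beta_1=\beta_0$. When $E(Y\mid X,Z=z)$ is linear in $X$ for both $z$, the same condition is necessary and sufficient for semiparametric efficiency.
\end{itemize}
\end{proposition}

Apart from the comparison with ANCOVA I, this is the case $c=1-2r$ of the next result.

\begin{proposition}[All balancing weights]\label{prop:bw}
Assume (R1)--(R3) for each model considered.
\begin{itemize}
\item[(a)] $\hat\tau^h$ belongs to $\mathcal I$, with adjustment $\Pi(U-c\Delta)$. Its asymptotic variance is
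\begin{equation}\label{eq:Vh}
V=\|\Delta\|^2+\frac{\|U-\Pi U\|^2+c^2\|\Pi\Delta\|^2}{s}.
\end{equation}
\item[(b)] For nested models, $s(V_1-V_2)=\|QU\|^2-c^2\|Q\Delta\|^2$. In particular $V_2\le V_1$ when $c=0$.
\item[(c)] Under the logistic model, $\hat\tau^h$ is asymptotically equivalent to ANCOVA II if and only if $c(\beta_1-\beta_0)=0$. When $E(Y\mid X,Z=z)$ is linear in $X$ for both $z$, the same condition is necessary and sufficient for semiparametric efficiency.
\end{itemize}
\end{proposition}

The term in $c$ has a simple origin. The true tilt $h(r)$ is constant, but the fitted tilt $h(\hat e_i)$ varies with $X_i$ at order $N^{-1/2}$ unless $h'(r)=0$. If the treatment effect also varies with $X$, this moves the estimate by an amount of the same order as its standard error. For a saturated model, \eqref{eq:Vh} agrees with the bound of \cite{crump,okubo} evaluated at a constant propensity score.

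\subsection{Unequal Allocation}

Proposition~\ref{prop:bw} gives all three original conclusions for any $h$ that is stationary at $r$, such as $h(e)=e^r(1-e)^{1-r}$. To keep the exact balance of OW as well, one can change the fit instead. The case weights below are borrowed from Lin's ``tyranny of the minority'' regression \cite{lin}.

\begin{proposition}[Overlap weighting with a reweighted fit]\label{prop:fix}
Fit the logistic model by weighted maximum likelihood, with case weight $\omega_1=(1-r)/r$ for treated patients and $\omega_0=r/(1-r)$ for controls. Let $\hat p_i$ be the fitted values. In $\hat\mu_1$ and $\hat\mu_0$, weight treated patients by $1-\hat p_i$ and controls by $\hat p_i$. Then the weighted means of $X$ in the two arms are equal whenever the fit exists, and the estimator belongs to $\mathcal I$ with adjustment $\Pi U$. Thus Proposition~\ref{prop:bw} holds for it with $c=0$, for every $r$.
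\end{proposition}

\section{A Counterexample}\label{sec:counter}

Let $X=\pm1$ with equal probability, and let
\[
Y(1)=rX,\qquad Y(0)=-(1-r)X.
\]
All variables are bounded and both regressions are linear. Here $\tau=0$, $U=0$ and $\Delta=X$. The intercept-only model gives the unadjusted estimator, whose asymptotic variance is $1$. This is also the variance of ANCOVA II and the efficiency bound. Adding $X$ to the logistic model gives variance $1+c^2/s$, by \eqref{eq:Vh}. So \emph{parts (b) and (c) of the original theorem both fail whenever $h'(r)\ne0$}. For OW with 2:1 allocation, adjustment raises the variance from $1$ to $3/2$. Adding independent noise of variance $\sigma^2$ to the outcomes adds $\sigma^2/s$ to each of these variances and leaves the gap unchanged.

The OW calculation can be confirmed directly. Let $n_{zx}$ count the patients with $Z=z$ and $X=x$. The model is saturated, so the fitted score at level $x$ is $n_{1x}/(n_{1x}+n_{0x})$. Each arm then has total weight $q_x=n_{1x}n_{0x}/(n_{1x}+n_{0x})$ at that level, and
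\[
\hat\tau^{\OW}=\frac{q_1-q_{-1}}{q_1+q_{-1}}.
\]
At $(a,b)=(r/2,(1-r)/2)$, the function $ab/(a+b)$ has value $s/2$ and gradient $((1-r)^2,r^2)$. The delta method gives
\[
\hat\tau^{\OW}=s^{-1}\PN\big[X\{Z(1-r)^2+(1-Z)r^2\}\big]+\op.
\]
The asymptotic variance is therefore $\{(1-r)^3+r^3\}/s=1+(1-2r)^2/s$, as claimed.

\section{Discussion}

To first order, a balancing weight acts only through the number $c$, and a propensity model only through the projection $\Pi$. The conclusions of Zeng et al.\ for OW stand in trials with equal allocation, and also when the treatment effect is uncorrelated with the covariates in the logistic model. Each of the four scenarios in their Figure 1 and Table 1 is of one of these kinds, so those simulations could not reveal the discrepancy. In other trials OW shares the weakness of ANCOVA I identified by Freedman \cite{freedman}, and Proposition~\ref{prop:fix} removes it.

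Our results are first-order statements with a fixed number of covariates. They do not address stratified randomization or the small-sample advantages of OW reported in \cite{zeng}.

\appendix
\section{Proofs}

\subsection{Proof of Propositions \ref{prop:ow} and \ref{prop:bw}}\label{app:main}

We first prove Proposition~\ref{prop:bw}(a). Put $v=\hat\theta-\theta^*$. We work on the event, of probability tending to one, that $\hat\theta$ lies in the ball of (R1) and solves the likelihood equations.

\medskip\noindent\emph{Step 1: the fit is a projection.}
Let $\ell_\theta=Z\log e(X;\theta)+(1-Z)\log\{1-e(X;\theta)\}$. At $\theta^*$ its gradient is $sTD$. Its Hessian there is $(Z-r)\nabla^2\logit e(X;\theta^*)-sDD^T$, which has mean $-s\Sigma$. By (R1) and dominated convergence, the expected oscillation of $\nabla^2\ell_\theta$ over $|\theta-\theta^*|\le\epsilon$ tends to $0$ with $\epsilon$. The law of large numbers therefore gives
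\begin{equation}\label{eq:hess}
\PN\nabla^2\ell_\theta=-s\Sigma+o_p(1)\quad\text{uniformly on any ball around $\theta^*$ of radius $o_p(1)$.}
\end{equation}
Integrating from $\theta^*$ to $\hat\theta$ turns the likelihood equations into $\PN(TD)=\{\Sigma+o_p(1)\}v$. Since $\PN(TD)=\Op$, we obtain $v=\Op$ and, for any square-integrable $f$,
\begin{equation}\label{eq:proj}
v^TE(Df)=\PN(T\,\Pi f)+\op.
\end{equation}

\medskip\noindent\emph{Step 2: one arm.}
Let $t_i=\logit\hat e_i-\logit r$. By (R1) and Taylor's theorem, $|t_i-D_i^Tv|\le M_i|v|^2$, where $M_i=M(X_i)$. The maximum of $N$ copies of an integrable variable $\xi\ge0$ is $o_p(N)$, because $N\Pr(\xi>\epsilon N)\to0$; this use of maxima is familiar from empirical likelihood \cite{owen}. Applying this to $|D|^2$, $M$ and $\tilde Y(z)^2$ gives
\[
\max_i|t_i|=o_p(1),\qquad \max_i|\tilde Y_i(z)|=o_p(N^{1/2}).
\]
Let $b_z=s\,w_z'(r)/w_z(r)$, the derivative of $\log w_z$ on the logit scale at $r$. By the definition of a derivative,
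\[
w_z(\hat e_i)/w_z(r)=1+(b_z+\rho_i)t_i,\qquad \max_i|\rho_i|=o_p(1).
\]
Multiply by $\tilde Y_i(z)$ and take the average $\Pz$ over arm $z$. Replacing $t_i$ by $D_i^Tv$, and then dropping $\rho_i$, causes errors of at most
\[
O_p(1)\,|v|^2\max_i|\tilde Y_i(z)|\;\Pz M
\qquad\text{and}\qquad
\max_i|\rho_i|\;|v|\;\Pz|D\tilde Y(z)|.
\]
Both are $\op$. What remains is $\bar Y_z-\mu_z+b_zv^T\Pz\{D\tilde Y(z)\}$, which is $\Op$. To obtain $\hat\mu_z-\mu_z$ we divide by $\Pz w_z(\hat e)/w_z(r)=1+o_p(1)$, and this changes it by only $\op$. The law of large numbers in arm $z$ and \eqref{eq:proj} now give
\begin{equation}\label{eq:arm}
\hat\mu_z=\bar Y_z+b_z\PN\{T\,\Pi\tilde Y(z)\}+\op.
\end{equation}

\medskip\noindent\emph{Step 3: subtract.}
We have $b_1=c-(1-r)$ and $b_0=c+r$, so $b_1\tilde Y(1)-b_0\tilde Y(0)=c\Delta-U$. Hence
\[
\hat\tau^h=\bar Y_1-\bar Y_0-\PN\{T\,\Pi(U-c\Delta)\}+\op,
\]
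which is \eqref{eq:class} with $g=\Pi(U-c\Delta)$. The decomposition $U-g=(U-\Pi U)+c\,\Pi\Delta$ is orthogonal, so \eqref{eq:V} gives \eqref{eq:Vh}. This proves (a).

\medskip\noindent\emph{Part (b).}
By Pythagoras' theorem, $\|U-\Pi_1U\|^2=\|U-\Pi_2U\|^2+\|QU\|^2$ and $\|\Pi_2\Delta\|^2=\|\Pi_1\Delta\|^2+\|Q\Delta\|^2$. Substitute these in \eqref{eq:Vh}.

\medskip\noindent\emph{Part (c).}
Under the logistic model, $\Pi\tilde Y(z)=\beta_z^T(X-EX)$. Each ANCOVA estimator has the form $\bar Y_1-\bar Y_0-\hat\beta^T(\bar X_1-\bar X_0)$.
\begin{itemize}
\item For ANCOVA I, $\hat\beta$ is the pooled within-arm slope, which converges to $r\beta_1+(1-r)\beta_0$.
\item For ANCOVA II, $\hat\beta=(N_0\hat\beta_1+N_1\hat\beta_0)/N$, where $\hat\beta_z$ is the least-squares slope in arm $z$. This converges to $(1-r)\beta_1+r\beta_0$.
\end{itemize}
Since $\bar X_1-\bar X_0=\PN\{T(X-EX)\}+\op$, the respective adjustments are $\Pi\{r\tilde Y(1)+(1-r)\tilde Y(0)\}$ and $\Pi U$. The first equals $\Pi\{U-(1-2r)\Delta\}$, the adjustment of OW. The second equals the adjustment of $\hat\tau^h$ exactly when $c\,\Pi\Delta=0$, that is, when $c(\beta_1-\beta_0)=0$. If both regressions are linear, then $\Pi U=E(U\mid X)$, so the same condition characterizes efficiency. Taking $c=1-2r$ throughout gives Proposition~\ref{prop:ow}. \qed

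\subsection{The Logistic Model}\label{app:logistic}

Take $\theta^*=(\logit r,0^T)^T$. Both Hessians in (R1) equal $-e(1-e)\tilde X\tilde X^T$, so (R1) and (R2) hold with $M=|\tilde X|^2$ and $D=\tilde X$. The proof of \eqref{eq:hess} did not use (R3). It gives, uniformly over $|u|=N^{-1/4}$,
\[
\PN(\ell_{\theta^*+u}-\ell_{\theta^*})=O_p(N^{-3/4})-\tfrac12u^T\{s\Sigma+o_p(1)\}u.
\]
With probability tending to one, this is negative on the whole sphere. The concave log-likelihood then attains its maximum, and does so only inside the sphere. This proves (R3). \qed

\subsection{Proof of Proposition \ref{prop:fix}}

The weighted likelihood equations read
\[
\omega_1\sum_{i:Z_i=1}(1-\hat p_i)\tilde X_i=\omega_0\sum_{i:Z_i=0}\hat p_i\tilde X_i.
\]
Dividing each side by its first coordinate gives exact balance.

Now take $\theta^*=(\logit(1-r),0^T)^T$. At this point the gradient of $\omega_Z\ell_\theta$ is $\omega_Z\{Z-(1-r)\}\tilde X=(Z-r)\tilde X$. Its Hessian has mean $-s\Sigma$, because $E(\omega_Z)=1$. These are the same as for the ordinary fit, so Appendix~\ref{app:logistic} and Step 1 apply to $\omega_Z\ell_\theta$. Step 2 applies with $t_i=\logit\hat p_i-\logit(1-r)=\tilde X_i^Tv$. At $p=1-r$, the derivatives of $\log(1-p)$ and $\log p$ on the logit scale are $b_1=-(1-r)$ and $b_0=r$. Step 3 therefore applies with $c=0$, and parts (b) and (c) follow as before. \qed

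\subsection{Fixed Arm Sizes}\label{app:fixed}

Suppose that $N_1=rN+O(1)$ patients are chosen for treatment at random. Given the assignment, the two arms are independent random samples. The expansions above used Bernoulli assignment only for laws of large numbers and for bounds $\PN(Tf)=\Op$ with $f$ square integrable. Both remain true, by the law of large numbers and Chebyshev's inequality within each arm. So every expansion, including membership in $\mathcal I$, is unchanged.

Suppose also that the model has an intercept, in the sense that $\Pi1=1$, as the logistic model does. Then each adjustment found above has mean zero, so $\Delta+T(U-g)$ has mean zero in each arm. The central limit theorem in each arm again gives \eqref{eq:V}, and all three propositions and the counterexample carry over. \qed

\begin{thebibliography}{99}\small

\bibitem{yang} Yang L, Tsiatis AA. Efficiency study of estimators for a treatment effect in a pretest--posttest trial. \emph{Am Stat.} 2001;55:314--321.

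\bibitem{tsiatis} Tsiatis AA, Davidian M, Zhang M, Lu X. Covariate adjustment for two-sample treatment comparisons in randomized clinical trials: a principled yet flexible approach. \emph{Stat Med.} 2008;27:4658--4677.

\bibitem{freedman} Freedman DA. On regression adjustments to experimental data. \emph{Adv Appl Math.} 2008;40:180--193.

\bibitem{lin} Lin W. Agnostic notes on regression adjustments to experimental data: reexamining Freedman's critique. \emph{Ann Appl Stat.} 2013;7:295--318.

\bibitem{shen} Shen C, Li X, Li L. Inverse probability weighting for covariate adjustment in randomized studies. \emph{Stat Med.} 2014;33:555--568.

\bibitem{williamson} Williamson EJ, Forbes A, White IR. Variance reduction in randomised trials by inverse probability weighting using the propensity score. \emph{Stat Med.} 2014;33:721--737.

\bibitem{zeng} Zeng S, Li F, Wang R, Li F. Propensity score weighting for covariate adjustment in randomized clinical trials. \emph{Stat Med.} 2021;40:842--858. Statements and numbering refer to arXiv:2004.10075.

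\bibitem{lmz} Li F, Morgan KL, Zaslavsky AM. Balancing covariates via propensity score weighting. \emph{J Am Stat Assoc.} 2018;113:390--400.

\bibitem{lu} Lu H, Li F, Thomas LE, Li F. What is overlap weighting, how has it evolved, and when to use it for causal inference? arXiv:2601.13535, 2026.

\bibitem{lunceford} Lunceford JK, Davidian M. Stratification and weighting via the propensity score in estimation of causal treatment effects: a comparative study. \emph{Stat Med.} 2004;23:2937--2960.

\bibitem{pierce} Pierce DA. The asymptotic effect of substituting estimators for parameters in certain types of statistics. \emph{Ann Stat.} 1982;10:475--478.

\bibitem{rmn} Robins JM, Mark SD, Newey WK. Estimating exposure effects by modelling the expectation of exposure conditional on confounders. \emph{Biometrics.} 1992;48:479--495.

\bibitem{henmi} Henmi M, Eguchi S. A paradox concerning nuisance parameters and projected estimating functions. \emph{Biometrika.} 2004;91:929--941.

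\bibitem{zhang} Zhang B, Chen Y, Du Y, Wang T. Bridging balancing weights and augmentation in covariate-adjusted analyses with time-to-event endpoints: theory and practical recommendations. arXiv:2608.06774, 2026.

\bibitem{irish} Irish K, Zubizarreta J, Luedtke A. Simple covariate adjustment for many estimands using stable balancing weights. arXiv:2609.01638, 2026.

\bibitem{crump} Crump RK, Hotz VJ, Imbens GW, Mitnik OA. Moving the goalposts: addressing limited overlap in the estimation of average treatment effects by changing the estimand. NBER Technical Working Paper 330, 2006.

\bibitem{kitagawa} Kitagawa T, Muris C. Model averaging in semiparametric estimation of treatment effects. \emph{J Econometrics.} 2016;193:271--289.

\bibitem{okubo} Okubo S. Optimal covariate adjustment beyond the average treatment effect: treated-population and overlap-weighted estimands. arXiv:2609.11222, 2026.

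\bibitem{wu} Wu E, Gagnon-Bartsch JA. The LOOP estimator: adjusting for covariates in randomized experiments. \emph{Eval Rev.} 2018;42:458--488.

\bibitem{owen} Owen AB. Empirical likelihood ratio confidence regions. \emph{Ann Stat.} 1990;18:90--120.

\end{thebibliography}
\end{document}
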